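\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Hs}{{\mathcal H}}
\newcommand{\un}{{\mathbf 1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\Box$\bigskip}

\begin{document}
\title{Low frequency resolvent estimates with optimal weights\\ on manifolds with convex ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Laplacian $P$ on manifolds with convex ends, a class which contains the asymptotically conical manifolds but involves no model at infinity. We prove that, at low frequency, weighted powers of the resolvent near the spectrum are controlled by their values on the negative axis. In particular, a nonincreasing weight gives a uniform resolvent estimate if and only if it satisfies the Hardy inequality. For conical ends of dimension $n\geq3$, we obtain the exact order of $\|r^{-a}(P-z)^{-k}r^{-b}\|$ as $|z|\to0$, for every power $k$ and the whole range of exponents $a,b$. We also show that convexity cannot be dropped.
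\end{abstract}

\section{Introduction and main results}

The large time behaviour of waves on a noncompact manifold depends on the size of the resolvent of the Laplacian $P$ near zero energy. For scattering metrics, which have a full expansion at infinity, this resolvent has been described in detail \cite{GHS,RT,Va}. For long range metrics one relies on commutator methods \cite{BH,Bo}. In this way Bouclet and Royer \cite{BR} proved that
\begin{equation}\label{BR}
\|\scal r^{-1}(P-z)^{-1}\scal r^{-1}\|\leq C,\qquad z\notin\mathbb R,\quad |\re z|\ll1,
\end{equation}
on asymptotically conical manifolds of dimension $n\geq 3$. Their proof compares $P$ with a small perturbation of the Laplacian on an exact cone.

Letting $z\to0$ in (\ref{BR}) gives the Hardy inequality. The main point of this paper is that the converse holds, for every nonincreasing weight, every power of the resolvent and every dimension, and that no cone is needed. The geometry enters through convexity at infinity.

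Here is the setting. Let $(\M,G)$ be a connected noncompact Riemannian manifold of dimension $n\geq2$, with a compact and possibly empty boundary. Let $\mu$ be a smooth positive measure and $\dv$ the associated divergence. We denote by $P$ the Dirichlet or the Neumann realization of $-\Delta=-\dv\nabla$ on $L^2=L^2(\M,\mu)$, and by $\|\cdot\|$ both the norm of $L^2$ and the operator norm on $L^2$.

\begin{defi}\label{def}
We say that $\M$ has convex ends if there are a smooth proper function $r:\M\to[1,\infty)$ and constants $R_0>1$, $\kappa>\kappa'\geq0$ such that $\partial\M\subset\{r<R_0\}$ and the vector field $X=r\nabla r$ satisfies, on $\{r\geq R_0\}$,
\begin{gather}
|\nabla r|\asymp1,\qquad \dv X\gtrsim1,\label{H1}\\
\nabla^2(r^2)\geq2\kappa G,\qquad X\log|\nabla r|\geq-\kappa',\label{H2}\\
|\Lie_X^jG|+|X^j\dv X|+r|\nabla X^j\dv X|\leq C_j,\qquad j\geq0.\label{H3}
\end{gather}
\end{defi}

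Here $\Lie_X$ is the Lie derivative, so that $\Lie_XG=\nabla^2(r^2)$. The second condition in (\ref{H1}) follows from (\ref{H2}) if $\mu$ is the Riemannian volume. The second condition in (\ref{H2}) is automatic if $r$ is a distance function or is convex. Conditions of the form (\ref{H2}) were used by Ito and Skibsted \cite{IS} to exclude embedded eigenvalues.

In \cite{BR}, the metric differs from a conical one $dr^2+r^2h_0$ by a symbol of negative order. Then so does $X$ from $r\partial_r$, and Definition \ref{def} holds with any $0<\kappa'<\kappa<1$. The same is true in the asymptotically Euclidean setting of \cite{BB}. Other examples are the ends $(R_0,\infty)\times\mathcal S$, with $\mathcal S$ closed, equipped with
\begin{equation}\label{ex}
G=dr^2+r^{2\alpha}h(\log r),\qquad \alpha>0.
\end{equation}
Here $h(t)$ is any family of uniformly equivalent metrics on $\mathcal S$, bounded with all its derivatives, such that $\partial_th\geq-\beta h$ for some $\beta<2\alpha$. It need not converge, and different ends may have different exponents $\alpha$.

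Unless otherwise stated, $\M$ has convex ends. A {\it weight} is a nonincreasing function $w:[1,\infty)\to[0,\infty)$, identified with the multiplication by $w(r)$. We always take
$$z\in\mathbb C\setminus[0,\infty),\qquad \epsilon=|z|^{1/2}.$$

\begin{theo}\label{main}
There exist $\epsilon_0>0$ and constants $C_k$ such that, for all integers $k\geq1$, all weights $w$ and all $|z|\leq\epsilon_0^2$,
\begin{equation}\label{mainest}
\|w(P-z)^{-k}w\|\leq C_k\Big(\|w(P+|z|)^{-k}w\|+\frac1\epsilon\int_{1/\epsilon}^\infty t^{2k-2}w(t)^2dt\Big).
\end{equation}
If $t^sw(t)$ is nonincreasing for some $s>k-\frac12$, then
\begin{equation}\label{equiv}
\sup_{|z|=\epsilon^2}\|w(P-z)^{-k}w\|\asymp\|w(P+\epsilon^2)^{-k}w\|,\qquad 0<\epsilon\leq\epsilon_0.
\end{equation}
\end{theo}

This reduces the low frequency limiting absorption principle to an elliptic problem. In particular, it identifies all the weights which give a uniform estimate.

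\begin{coro}\label{hardy}
For any weight $w$ and any $k\geq1$, the following are equivalent:
\begin{enumerate}
\item $\sup_{|z|\leq\epsilon_0^2}\|w(P-z)^{-k}w\|<\infty$;
\item $\|wu\|\leq C\|P^{k/2}u\|$ for all $u\in{\rm Dom}(P^{k/2})$.
\end{enumerate}
\end{coro}

For $k=1$, the second property is the Hardy inequality $\|wu\|\leq C\|\nabla u\|$. Thus (\ref{BR}) holds as soon as it is not ruled out at $z=0$, for instance on the ends (\ref{ex}) with $\alpha(n-1)>1$. On an asymptotically conical surface with a nonempty Dirichlet boundary, we get a uniform estimate with the weight $(r\log 2r)^{-1}$.

Theorem \ref{main} rests on our second result, a scale invariant estimate of Agmon--H\"ormander type.

\begin{theo}\label{block}
For all $k\geq1$, $|z|\leq\epsilon_0^2$ and $R,R'\geq1/\epsilon$,
$$\|\un_{r\leq R}(P-z)^{-k}\un_{r\leq R'}\|\leq C_k\,\epsilon^{-k}(R+R')^{k-1}(RR')^{1/2}.$$
\end{theo}

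By dyadic summation, $\scal{\epsilon r}^{-s}\epsilon^{2k}(P-z)^{-k}\scal{\epsilon r}^{-s}$ is uniformly bounded for every $s>k-\frac12$. Theorem 1.2 of \cite{BR} is the case $s=k$ on an asymptotically conical manifold.

We next give explicit rates. We say that the convex ends are {\it roughly conical} if $\{r\geq R_0\}$ is diffeomorphic to $[R_0,\infty)\times\mathcal S$, with $r$ as first coordinate, in such a way that $G\asymp dr^2+r^2h_0$ and $d\mu\asymp d{\rm vol}_G$. This covers the manifolds of \cite{BR} and \cite{BB}.

\begin{theo}\label{rates}
Assume that the ends are roughly conical. Let $k\geq1$ and $a,b>k-\frac12$. Let $\nu\in\{0,1,2\}$ be the number of exponents among $a,b$ which equal $n/2$, and set
$$N(\epsilon)=\begin{cases}
\max(1,\epsilon^{a+b-2k})&\text{if }2k<n,\\
\epsilon^{n-2k}&\text{if }2k>n,\\
|\log\epsilon|^{1+\nu/2}&\text{if }2k=n\text{ and }\min(a,b)\geq k,\\
\epsilon^{\min(a,k)+\min(b,k)-2k}|\log\epsilon|^{\nu/2}&\text{if }2k=n\text{ and }\min(a,b)<k.
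\end{cases}$$
If $n\geq3$, then
$$\sup_{|z|=\epsilon^2}\|r^{-a}(P-z)^{-k}r^{-b}\|\asymp N(\epsilon),\qquad0<\epsilon\leq\epsilon_0.$$
The upper bound also holds if $n=2$.
\end{theo}

The condition $a,b>k-\frac12$ is necessary, by Theorem \ref{sharp} below. Hence, for $n\geq3$, the norm is uniformly bounded exactly when
$$2k<n,\qquad a,b>k-\tfrac12,\qquad a+b\geq2k.$$
The estimate (\ref{BR}) is the point $k=a=b=1$. For $k=2$, Theorem 1.3 of \cite{BR} gives the bound $|\re z|^{s-1}$ when $a=b=2+s$ and $0<s<\frac12$. We obtain $|z|^{-1/2}$ for all $a,b>\frac32$ if $n=3$. With $a=b=2$, we obtain $\log^2|z|$ if $n=4$ and a constant if $n\geq5$.

The closest later result is due to Bouclet and Burq \cite{BB}, who proved the upper bound for asymptotically Euclidean metrics when $a=b>k$. Grasselli \cite{Gr} carried their approach over to asymptotically conical manifolds, and Royer \cite{Ro} identified the leading term in the Euclidean case. For $k=1$ and scattering metrics, uniform estimates on part of the line $a+b=2$ are in \cite{RT}. Compared with \cite{BB}, Theorem \ref{rates} reaches the critical weight $r^{-k}$ and all admissible weights beyond it. It also requires no convergence of the metric.

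As an application, we get the low frequency local energy decay with optimal weights.

\begin{coro}\label{decay}
Assume that the ends are roughly conical. If $a>n/2$ and $F\in C_c^\infty(\mathbb R)$ is supported close enough to $0$, then
$\|r^{-a}F(P)e^{-itP}r^{-a}\|\leq C\scal t^{-n/2}$.
\end{coro}

In \cite{BB} this rate is obtained for $a>[n/2]+2$. On $\mathbb R^n$ it fails for $a\leq n/2$, since $r^{-a}\notin L^2$.

Our last result concerns the sharpness of the assumptions, on the weights and on the geometry.

\begin{theo}\label{sharp}
\begin{enumerate}
\item Let $k\geq1$ and let $w_1,w_2$ be positive weights with $w_i(2t)\gtrsim w_i(t)$. There is $C>1$ such that, for all $R\geq1/\epsilon_0$,
$$\sup_{C^{-1}\leq R^2|z|\leq C}\|w_1(P-z)^{-k}w_2\|\geq\frac{R^k}{C}\,\|t^{k-1}w_1\|_{L^2(R,\infty)}\|w_2\|_{L^2(R,\infty)}.$$
\item Instead of Definition \ref{def}, assume that $\mu={\rm vol}_G$ and $G=dr^2+f(r)^2h_0$ near infinity, with $f\to\infty$ and $(r\partial_r)^j\log f$ bounded for each $j\geq1$. Then the conclusion of Theorem \ref{block} holds if and only if $\liminf_{r\to\infty}rf'/f>0$, that is, if and only if (\ref{H2}) holds near infinity.
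\item On $\mathbb R^n$, $n\geq3$, let $G$ be as in item 2, with $h_0$ the round metric and $f(r)=r(2+\sin(2\log r))$. Then the Hardy inequality holds with the weight $\scal r^{-1}$, but (\ref{BR}) fails.
\end{enumerate}
\end{theo}

By item 1, the convergence of the integral in (\ref{mainest}) is necessary for such weights. For $k=1$, both terms of (\ref{mainest}) are attained, up to changing $|z|$ by a bounded factor. Beyond warped products, we do not know whether (\ref{H2}) can be relaxed to a nontrapping condition at infinity.

Let us indicate the origin of our tools. We take from \cite{BB} the truncation of the conjugate operator at distance $1/\epsilon$, and the use of heat flow bounds in Theorem \ref{rates}. Since we have no limit operator to compare with, we derive the Mourre estimate from a Carleman inequality at the scale $1/\epsilon$. It is based on the virial identity of Froese and Herbst \cite{FH}, in the geometric form of \cite{IS}, with a bounded weight as in \cite{Bu}. The abstract step is a variant of \cite{Mo,JMP,JP}, which we prove by energy estimates in the spirit of \cite{Ge}.

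Section \ref{s2} derives Theorems \ref{main} and \ref{rates} and the two corollaries from Theorem \ref{block}. Section \ref{s3} develops the Mourre theory on convex ends. Theorems \ref{block} and \ref{sharp} are proved in Section \ref{s4}.

\section{Proofs of the main results}\label{s2}

We set
$$\rho=\epsilon r,\qquad H=\epsilon^{-2}P,\qquad T=(H+1)^{-1},\qquad Z=z/|z|,\qquad C_0=\sup|\nabla r|.$$
We fix an even function $\zeta\in C_c^\infty((-2,2),[0,1])$ equal to $1$ near $[-1,1]$. The inner product is linear in the first variable, and all constants are independent of $\epsilon\leq\epsilon_0\leq\frac14$. Theorem \ref{block} reads
\begin{equation}\label{blockH}
\|\un_{\rho\leq R}(H-Z)^{-k}\un_{\rho\leq R'}\|\lesssim(R+R')^{k-1}(RR')^{1/2},\qquad R,R'\geq1.
\end{equation}
We begin with two lemmas and an identity which do not depend on it.

\begin{lemm}\label{geom}
There are $R_1\geq R_0$ and $C_1$ such that, for all $R\geq R_1$,
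\begin{enumerate}
\item $\|u\|\leq C_1R\|\nabla u\|$ for all $u\in H^1(\M)$ supported in $\{r\leq R\}$;
\item there is $\phi_R\in C_c^\infty(\{R/4<r<R\})$ with $\|\phi_R\|=1$ and $\|P\phi_R\|\leq C_1R^{-2}$.
\end{enumerate}
\end{lemm}

\pf 1. Let $\chi(r)$ be smooth and nondecreasing, equal to $0$ for $r\leq R_0$ and to $1$ for $r\geq2R_0$. By (\ref{H1}), $\dv(\chi X)\gtrsim\chi$, so an integration by parts gives $\int\chi|u|^2d\mu\lesssim R\|u\|\|\nabla u\|$. The Poincar\'e inequality on a compact connected domain containing $\{r\leq3R_0\}$ gives $\|u\|^2\lesssim\|\nabla u\|^2+\int\chi|u|^2d\mu$. The claim follows.

2. Let $V(R)=\mu(\{r\leq R\})$ and let $I(R)$ be the flux of $X$ through $\{r=R\}$. Since $|\nabla r|\asymp\dv X\asymp1$, the coarea formula and the divergence theorem give $I\asymp RV'$ and $I'\asymp V'$. Thus $I'/I\asymp1/R$, and the values of $V'$ on $[R/4,R]$ are comparable. Moreover
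\begin{equation}\label{lapr}
r\Delta r=\dv X-|\nabla r|^2=O(1).
\end{equation}
We can therefore take for $\phi_R$ a fixed bump function of $r/R$, normalized in $L^2$. \fin

We assume from now on that $\epsilon_0R_1\leq1$. By Jensen's inequality, $((P+\epsilon^2)^{-k}\phi_R,\phi_R)\geq(C_1R^{-2}+\epsilon^2)^{-k}$. Testing on $\phi_R/w_1$ and $\phi_R/w_2$, we get for all weights
\begin{equation}\label{jensen}
\|w_1(P+\epsilon^2)^{-k}w_2\|\gtrsim R^{2k}w_1(R)w_2(R),\qquad R_1\leq R\leq1/\epsilon.
\end{equation}

In the next lemma, it is important that the right-hand side involves $T^pg$ and not $g$.

\begin{lemm}\label{loc}
Let $p,N\geq1$ be integers. If $R\geq1$ and $g\in L^2$ is supported in $\{\rho\leq R\}$, then
$$\|\scal{\rho/R}^NT^pg\|\leq C_{p,N}\|T^pg\|.$$
\end{lemm}

\pf For an even function $F$, we have
\begin{equation}\label{speed}
F(\sqrt H)g=\frac1{2\pi}\int\hat F(t)\cos(t\sqrt H)g\,dt,\qquad{\rm supp}\cos(t\sqrt H)g\subset\{\rho\leq R+C_0|t|\},
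\end{equation}
by finite speed of propagation. Take $F(\lambda)=(1+\lambda^2)^{-p}$, so that $\hat F$ is $e^{-|t|}$ times a polynomial in $|t|$. For $s\geq2R$, define $F_s$ by $\hat F_s(t)=(1-\zeta(4C_0t/s))\hat F(t)$. Then $T^pg=F_s(\sqrt H)g$ on $\{\rho>s\}$. Integrating by parts $2p$ times shows that $|F_s|\lesssim s^{-N-1}F$. Hence $\|\un_{\rho>s}T^pg\|\lesssim s^{-N-1}\|T^pg\|$, and we sum over $s=2^jR$. \fin

Fix integers $m\geq k\geq1$. Let $Q_0(t)$ be the Taylor polynomial of degree $2m-1$ of $(1-(1+Z)t)^{-k}$ at $0$. Then $1-Q_0(t)(1-(1+Z)t)^k=t^{2m}Q_1(t)$ for some polynomial $Q_1$. Since $(H-Z)^{-1}=T(1-(1+Z)T)^{-1}$, we get
\begin{equation}\label{alg}
(H-Z)^{-k}=T^kQ_0(T)+T^mQ_1(T)(H-Z)^{-k}T^m.
\end{equation}
The coefficients of $Q_0$ and $Q_1$ are bounded uniformly in $Z$. In the rest of this section, we assume (\ref{blockH}).

\begin{prop}\label{two}
For a weight $w$, set
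$$\Theta(w)^2=\|T^mw\|^2+\epsilon^{2k-1}\int_{1/\epsilon}^\infty t^{2k-2}w(t)^2dt.$$
Then, for all weights $w_1,w_2$,
$$\|w_1(H-Z)^{-k}w_2\|\leq\|w_1T^kQ_0(T)w_2\|+C_{k,m}\Theta(w_1)\Theta(w_2).$$
\end{prop}

\pf Let $\un_0=\un_{\rho\leq1}$, $\un_j=\un_{2^{j-1}<\rho\leq2^j}$ for $j\geq1$, and
$\|g\|_\B=\sum_{j\geq0}2^{j(k-1/2)}\|\un_jg\|$.
By (\ref{blockH}), $|((H-Z)^{-k}g,g')|\lesssim\|g\|_\B\|g'\|_\B$. In view of (\ref{alg}), it suffices to show that $\|T^pwg\|_\B\lesssim\Theta(w)\|g\|$ for each $p\geq m$. Applying Lemma \ref{loc} to each $\un_jwg$, with $R=2^j$ and $N=k$, we find
$$\|T^pwg\|_\B\lesssim\sum_{j\geq0}2^{j(k-1/2)}\|T^pw\un_jg\|\leq\|T^mw\|\|g\|+\Big(\sum_{j\geq1}2^{j(2k-1)}w(2^{j-1}/\epsilon)^2\Big)^{1/2}\|g\|.$$
Since $w$ is nonincreasing, the terms $j\geq2$ of the last sum are controlled by the integral in $\Theta(w)^2$. For $j=1$, (\ref{jensen}) gives $w(1/\epsilon)^2\lesssim\|wT^{2m}w\|=\|T^mw\|^2$. \fin

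\noindent{\bf Proof of Theorem \ref{main}.} We take $m=k$ in Proposition \ref{two}. By the spectral theorem,
$$\|wT^kQ_0(T)w\|+\|T^kw\|^2\lesssim\|T^{k/2}w\|^2=\|wT^kw\|.$$
Multiplying by $\epsilon^{-2k}$ gives (\ref{mainest}). If $t^sw$ is nonincreasing, the last term of (\ref{mainest}) is $O(\epsilon^{-2k}w(1/\epsilon)^2)$, hence is controlled by the first one thanks to (\ref{jensen}). The lower bound in (\ref{equiv}) is obtained with $z=-\epsilon^2$. \fin

\noindent{\bf Proof of Corollary \ref{hardy}.} Since $\|w(P+\epsilon^2)^{-k}w\|=\|w(P+\epsilon^2)^{-k/2}\|^2$, item 2 is equivalent to the boundedness of this quantity for $\epsilon\leq\epsilon_0$. Thus 1 implies 2. Conversely, 2 and (\ref{jensen}) give $w(t)\lesssim t^{-k}$, so both terms of (\ref{mainest}) are bounded. \fin

\noindent{\bf Proof of Theorem \ref{rates}.} {\it Upper bounds.} For $u\in C_c^\infty(\M)$, an integration by parts in $r$ and the Poincar\'e inequality on a compact domain give $\|u/r\|_{L^1}\lesssim\|\nabla u\|_{L^1}$. There is a finite partition of unity, with gradients $O(1/r)$, subordinate to charts which are bi-Lipschitz to open subsets of $\mathbb R^n$ or of a half space. We deduce that $\|u\|_{L^{n/(n-1)}}\lesssim\|\nabla u\|_{L^1}$. This implies the Nash inequality, hence $\|e^{-tP}\|_{L^2\to L^\infty}\lesssim t^{-n/4}$ for $t>0$ (see \cite[Section 2.4]{Da}). In particular $\ker P=0$, and $E_\lambda=\un_{[0,\lambda^2]}(P)$ maps $L^2$ to $L^\infty$ with norm $O(\lambda^{n/2})$. Since $\mu(\{r\leq R\})\lesssim R^n$, we get, for $R\geq2$ and $a\geq0$,
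\begin{equation}\label{bern}
\|\un_{r\leq R}E_\lambda\|\lesssim\min(1,R\lambda)^{n/2},\qquad\|r^{-a}E_{1/R}\|\lesssim R^{-n/2}\|r^{-a}\|_{L^2(r\leq R)}+R^{-a}\lesssim\omega_a(R).
\end{equation}
Here $\omega_a(R)=R^{-\min(a,n/2)}$ if $a\neq n/2$, and $\omega_{n/2}(R)=R^{-n/2}(\log R)^{1/2}$.

If $|F(\lambda)|\leq(\lambda+\epsilon^2)^{-k}$, a dyadic decomposition of the spectrum of $P$ gives
\begin{equation}\label{sum}
\|r^{-a}F(P)r^{-b}\|\lesssim\sum_{2\leq2^j\leq1/\epsilon}2^{2jk}\omega_a(2^j)\omega_b(2^j).
\end{equation}
Take $m=k+n$. Using (\ref{sum}) with $(m,0)$ in place of $(k,b)$, we see that $\|T^mr^{-a}\|\lesssim\omega_a(1/\epsilon)$. Since $a>k-\frac12$, it follows that $\Theta(r^{-a})\lesssim\omega_a(1/\epsilon)$. Proposition \ref{two} then yields, for some $F$ as above,
\begin{equation}\label{red}
\|r^{-a}(P-z)^{-k}r^{-b}\|\lesssim\|r^{-a}F(P)r^{-b}\|+\epsilon^{-2k}\omega_a(1/\epsilon)\omega_b(1/\epsilon).
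\end{equation}
Both terms are bounded by the sum in (\ref{sum}). This sum is $O(N(\epsilon))$ if $2k=n$. The same holds if $2k>n$, for then $a,b>n/2$, and if $a+b<2k<n$, for then $a,b<k+\frac12\leq n/2$.

There remains the case $2k<n$, $a+b\geq2k$. By decreasing $a$ and $b$ within the range $a,b>k-\frac12$, we may assume that $a+b=2k$. Then $0<a,b<n/2$, and the last term of (\ref{red}) equals $1$. By (\ref{bern}), the block of $r^{-a}(P+\epsilon^2)^{-a/2}$ corresponding to $r\asymp2^j$ and $\sqrt P\asymp2^{-l}$ has norm $O(2^{(l-j)a}\min(1,2^{(j-l)n/2}))$. Schur's test shows that this operator is uniformly bounded, and likewise with $b$. Thus the first term of (\ref{red}) is bounded too.

\medskip
{\it Lower bounds.} We take $z=-\epsilon^2$. If $2k<n$, we use (\ref{jensen}) with $R=R_1$ and with $R=1/\epsilon$.

Let $2k\geq n\geq3$. By (\ref{jensen}) we may assume that $\epsilon$ is as small as we wish. We use the following result of Grigor'yan and Saloff-Coste \cite[Section 3]{GS}. On a complete non-parabolic weighted manifold with heat kernel $p_t$ which satisfies the parabolic Harnack inequality, the Dirichlet heat kernel of the complement of a compact set is at least $c\,p_{Ct}(x,y)$, for $t\geq1$ and $x,y$ outside a larger compact set.

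This applies to a connected component $\Omega$ of $\{r\geq R_0\}$, with the Neumann condition, since $\Omega$ is bi-Lipschitz to a truncated cone with connected base. By the Gaussian lower bound on $\Omega$ and domain monotonicity, there is $R_2$ such that the kernel of $e^{-tP}$ is $\gtrsim t^{-n/2}$ on $\Omega_R\times\Omega_R$ for $t\geq R^2$, where $\Omega_R=\Omega\cap\{R_2\leq r\leq R\}$. We write $(P+\epsilon^2)^{-k}$ as a Laplace transform of $e^{-tP}$, and test on $r^{-a}\un_{\Omega_R}$ and $r^{-b}\un_{\Omega_R}$. For $2R_2\leq R\leq1/\epsilon$, this gives
$$\|r^{-a}(P+\epsilon^2)^{-k}r^{-b}\|\gtrsim R^n\omega_a(R)\omega_b(R)\int_{R^2}^{2\epsilon^{-2}}t^{k-1-n/2}dt.$$
We conclude with $R=\epsilon^{-1/2}$ in the third case of the definition of $N(\epsilon)$, and with $R=1/\epsilon$ in the second and fourth. \fin

\noindent{\bf Proof of Corollary \ref{decay}.} Fix $m>n$. Since $\ker P=0$, we can write $F(P)$ as a sum, over dyadic $\epsilon\leq\epsilon_0/2$, of operators $T^m\chi_\epsilon(H)T^m$ with $\chi_\epsilon$ bounded in $C_c^\infty([\frac14,4])$. Stone's formula, $N$ integrations by parts and Theorem \ref{block} with $k\leq N+1$ give
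$$\|\un_{\rho\leq R}\chi_\epsilon(H)e^{-isH}\un_{\rho\leq R}\|\lesssim\min(1,R^{N+1}\scal s^{-N}),\qquad R\geq1.$$
Fix $n/2<a_1<a_2<a$, and then $N\geq a_1$ with $a_1(N+1)/N<a_2$. The right-hand side is at most $R^{a_1(N+1)/N}\scal s^{-a_1}$, so
$$\|\scal\rho^{-a_2}\chi_\epsilon(H)e^{-isH}\scal\rho^{-a_2}\|\lesssim\scal s^{-a_1}.$$
By Lemma \ref{loc} and (\ref{sum}),
$$\|\scal\rho^{a_2}T^mr^{-a}\|\lesssim\|T^mr^{-a}\|+\sum_{j\geq1}2^{ja_2}(2^j/\epsilon)^{-a}\lesssim\epsilon^{n/2}.$$
The norm to be estimated is thus $\lesssim\sum_\epsilon\epsilon^n\scal{\epsilon^2t}^{-a_1}\lesssim\scal t^{-n/2}$. \fin

\section{Mourre theory on convex ends}\label{s3}

In this section we replace $G$ by $\epsilon^2G$, which we still denote by $G$, and keep $\mu$. Gradients and norms refer to the new metric, whose Laplacian is $H$. The field $X=\rho\nabla\rho$ is unchanged, and (\ref{H1})--(\ref{H3}) and (\ref{lapr}) hold on $\{\rho\geq\epsilon R_0\}$, with $\rho$ in place of $r$ and the same constants. We fix $\eta\in(0,\frac14]$ with $8\eta C_1\leq1$, and then $\epsilon_0=\eta/R_1$.

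\subsection{A Carleman estimate}

For a real vector field $Y$, we set $D_Y=Y+\frac12\dv Y$ and
$$q_Y(v)=\int(\Lie_YG)(\nabla v,\nabla\bar v)\,d\mu+\re\int v\,\nabla\dv Y\cdot\nabla\bar v\,d\mu.$$
For $v\in C_c^\infty(\M\setminus\partial\M)$ and a smooth real function $a$, integrations by parts give
\begin{equation}\label{virial}
2\re(Hv,D_Yv)=q_Y(v),\qquad2\re(av,D_Yv)=-\int(Ya)|v|^2d\mu.
\end{equation}
Let $\sigma=\kappa-\kappa'$ and $\delta=\sigma/(4C_0^2)$. For $\tau\geq1$, we introduce the bounded nondecreasing function
$$\varphi(\rho)=\tau\int_\eta^\rho s^{-\delta}\zeta(s/\Lambda)\,ds,\qquad\Lambda=\tau^{2/\delta}.$$

\begin{lemm}\label{carl}
There are $\tau_0$ and $C$ such that, for $\tau\geq\tau_0$ and $u\in H^2_{\rm loc}$ compactly supported in $\{\rho>\eta\}$,
$$\|e^\varphi u\|+\|e^\varphi\nabla u\|\leq C\|\rho e^\varphi(H-1)u\|.$$
\end{lemm}

\pf We may assume that $u$ is smooth. Set $v=e^\varphi u$, $g=e^\varphi(H-1)u$, $\theta=|\nabla\varphi|$ and $b=\varphi'/\rho$. Then $\nabla\varphi=bX$ and
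$$g=(H-1-\theta^2)v+2bD_Xv+(Xb)v.$$
The last two terms add up to $2D_{bX}v$, and $D_{bX}$ is skew-symmetric. Using (\ref{virial}), we get
\begin{align}
\re(g,v)&=\|\nabla v\|^2-\|v\|^2-\|\theta v\|^2,\label{id1}\\
2\re(g,D_Xv)&=q_X(v)+\int\big(X(\theta^2)-X^2b\big)|v|^2d\mu+4\int b|D_Xv|^2d\mu.\label{id2}
\end{align}
The last integral is nonnegative, and $q_X(v)\geq2\kappa\|\nabla v\|^2-C\|v/\rho\|\|\nabla v\|$. We have $\theta=\varphi'|\nabla\rho|$, $X\rho=\rho|\nabla\rho|^2$ and $X^2\rho=O(\rho)$, the latter because $X^2(\rho^2)=2(\Lie_XG)(X,X)$. Also $\tau\rho^{-\delta}\leq\tau^{-1}$ for $\rho\geq\Lambda$. Therefore, by (\ref{H2}) and the choice of $\delta$,
$$X(\theta^2)\geq-\Big(2\kappa'+\frac\sigma2\Big)\theta^2-C\tau^{-2},\qquad|X^2b|\leq C\,\frac{\theta+1}\rho.$$
Let $\mathcal E^2=\|\nabla v\|^2+\|v\|^2+\|\theta v\|^2$. Subtracting $\kappa+\kappa'$ times (\ref{id1}) from (\ref{id2}), we obtain
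$$2\re(g,D_Xv)-(\kappa+\kappa')\re(g,v)\geq\Big(\frac\sigma2-C\tau^{-2}\Big)\mathcal E^2-C\|v/\rho\|\,\mathcal E.$$
As $\tau\to\infty$, $\rho(1+\theta)$ tends to infinity uniformly on $\{\rho\geq\eta\}$, so $\|v/\rho\|\leq o(1)\mathcal E$. The right-hand side is thus at least $\sigma\mathcal E^2/4$ for large $\tau$. The left-hand side is at most $C\|\rho g\|\mathcal E$. Since $e^\varphi\nabla u=\nabla v-v\nabla\varphi$, the result follows. \fin

We deduce that approximate eigenfunctions cannot concentrate at the scale $\rho\lesssim1$. For an interval $I$, we write $\|u\|_I^2=\int_{\rho\in I}(|u|^2+|\nabla u|^2)d\mu$.

\begin{prop}\label{key}
For all $L\geq1$ and $\gamma>0$, there is $C$ such that
$$\|u\|_{[0,L]}\leq\gamma\|u\|+C\|(H-1)u\|,\qquad u\in{\rm Dom}(H),\quad\epsilon\leq\epsilon_0.$$
\end{prop}

\pf Let $f=(H-1)u$. Let $\chi(\rho)$ be a smooth cutoff, equal to $1$ for $\rho\leq3\eta$ and to $0$ for $\rho\geq4\eta$. We have
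$$\|\nabla(\chi u)\|^2=\|\chi u\|^2+\re(\chi f,\chi u)+\|u\nabla\chi\|^2.$$
By Lemma \ref{geom} and the choice of $\eta$, $\|\chi u\|\leq\frac12\|\nabla(\chi u)\|$. Hence
\begin{equation}\label{inner}
\|u\|_{[0,3\eta]}\leq C\|u\|_{[3\eta,4\eta]}+C\|f\|.
\end{equation}
Next, for $R\geq1$, we apply Lemma \ref{carl} to $(1-\zeta(\rho/\eta))\zeta(\rho/R)u$. By (\ref{lapr}), $\|\rho[H,\zeta(\rho/R)]u\|\leq C\|u\|_{[R,2R]}$. Since $\varphi$ is nondecreasing and bounded, we find
$$\|u\|_{[3\eta,R]}\leq Ce^{\varphi(2\eta)-\varphi(3\eta)}\|u\|_{[0,3\eta]}+C_\tau\big(R\|f\|+\|u\|_{[R,2R]}\big),$$
where $C$ is independent of $\tau$ and both constants are independent of $R$. As $\varphi(3\eta)-\varphi(2\eta)=c\tau$ with $c>0$, we can fix $\tau$ so large that, with (\ref{inner}),
$$\|u\|_{[0,R]}\leq C\big(R\|f\|+\|u\|_{[R,2R]}\big),\qquad R\geq1.$$
Finally $\|u\|_{[0,\infty)}\leq2(\|u\|+\|f\|)$. Given an integer $J$, one of the numbers $R=2^jL$, $0\leq j<J$, thus satisfies $\|u\|_{[R,2R]}\leq2J^{-1/2}(\|u\|+\|f\|)$. It remains to take $J$ large. \fin

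\subsection{Dilations and the Mourre estimate}

Let $\chi=1-\zeta(\rho)$ and $Y=\chi X$. This field is complete and vanishes near $\partial\M$. We denote its flow by $\Phi_t$, the Jacobian of $\Phi_t$ with respect to $\mu$ by $J_t$, and define a unitary group by
$$e^{itA}u=J_t^{1/2}\,u\circ\Phi_t.$$
Thus $iA=D_Y$ on compactly supported $H^1$ functions. We also set $\varpi=1+\rho/R$, where $R\geq1$ is a parameter.

We call a family of bounded operators $B$ on $L^2$ {\it regular} if $t\mapsto e^{-itA}Be^{itA}$ is smooth in norm, and each derivative of order $j\geq0$ at $t=0$ is bounded uniformly in $\epsilon$ and $R$. In this case $B$ preserves ${\rm Dom}(A^l)$ and
\begin{equation}\label{leib}
(A-\lambda)^lB=\sum_{j=0}^l\binom ljB_j(A-\lambda)^{l-j},\qquad\lambda\in\mathbb C,
\end{equation}
where $B_0=B$ and the operators $B_{j+1}=[A,B_j]$ are uniformly bounded.

\begin{prop}\label{mourre}
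The operator $S=1-2T=(H-1)(H+1)^{-1}$ is regular, and there are $c,C>0$ such that
\begin{equation}\label{ME}
i[S,A]\geq c-CS^2.
\end{equation}
Moreover, for all integers $p\geq N\geq1$ and all $R\geq1$,
\begin{equation}\label{transfer}
\|\scal{A/R}^NT^p\varpi^{-N}\|\leq C_{p,N}.
\end{equation}
\end{prop}

\pf {\it Step 1: the coefficients.} Let $\mathcal A$ be the set of tensors on $\{\rho\geq1\}$ which are bounded, together with each of their iterated Lie derivatives along $X$, uniformly in $\epsilon$ and $R$. It is stable by products, contractions and $\Lie_X$. By (\ref{H3}), it contains $G$, $G^{-1}$, $\dv X$ and $d\dv X$. Since
$$X^{j+1}(\rho^2)=2(\Lie_X^jG)(X,X)=O(\rho^2),$$
it contains the symbols of order $0$ in $\rho$, the field $\nabla\rho=X/\rho$, and hence $d\rho$. It also contains
$$d|\nabla\rho|^2=\rho^{-1}\big((\Lie_XG)(\nabla\rho,\cdot)-2|\nabla\rho|^2d\rho\big).$$
The operator $\Lie_Y-\chi\Lie_X$ acts by contractions with $\rho\chi'\,d\rho\otimes\nabla\rho$, so $\mathcal A$ is stable by $\Lie_Y$. It contains $d\log\varpi$, the functions
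$$\dv Y=\chi\dv X+\rho\chi'|\nabla\rho|^2,\qquad Y\log\varpi=\chi\,\frac\rho{R+\rho}\,|\nabla\rho|^2,$$
and their differentials. As $\Lie_YG$ is bounded, $\Phi_t^*G\asymp G$ for $|t|\leq1$. Hence the pullback by $\Phi_t$ of an element of $\mathcal A$ is a smooth function of $t\in[-1,1]$ with values in bounded tensors, with uniform bounds. On $\{\rho\leq1\}$, $\Phi_t$ is the identity.

\medskip
{\it Step 2: regularity.} Let $\Hs^1={\rm Dom}(H^{1/2})$, with norm $\|\cdot\|_{[0,\infty)}$, and let $\Hs^{-1}$ be its antidual. Compactly supported functions are dense in $\Hs^1$, and $e^{itA}$ preserves $\Hs^1$. Fix $N$ and let $H_j=\varpi^jH\varpi^{-j}$ for $0\leq j\leq N$. After a change of variables, the sesquilinear form of $e^{-itA}H_je^{itA}$ is
\begin{equation}\label{form}
\int(\Phi_{-t}^*G)^{-1}\big(du+u\,d(a_t-jb_t),\ d\bar v+\bar v\,d(a_t+jb_t)\big)\,d\mu,
\end{equation}
where $a_t=\frac12\int_0^t\dv Y\circ\Phi_{-s}\,ds$ and $b_t=\log\varpi\circ\Phi_{-t}$. By Step 1, this is a smooth family of operators $\Hs^1\to\Hs^{-1}$, with uniform bounds.

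Since $|d\log\varpi|\leq C_0/R$, the form of $H_j+1$ is uniformly coercive if $R\geq2NC_0$. We may assume this, since (\ref{transfer}) for smaller $R$ follows from the case $R=2NC_0$. By the Lax--Milgram lemma, $T_j=(H_j+1)^{-1}=\varpi^jT\varpi^{-j}$ is uniformly bounded from $\Hs^{-1}$ to $\Hs^1$. Differentiating the inverse, we see that $e^{-itA}T_je^{itA}$ is a smooth family of such operators, with uniform bounds on its derivatives at $0$. In particular $T$ and $S$ are regular.

The operator $K=(A/R+i)\varpi^{-1}$ is uniformly bounded from $\Hs^1$ to $L^2$, because $|Y|\leq C_0R\varpi$. We have $e^{-itA}Ke^{itA}=Ke^{b_0-b_t}$, and $e^{b_0-b_t}$ is a smooth family of multipliers on $\Hs^1$ by Step 1. Hence $KT_j$ is regular. By (\ref{leib}) with $\lambda=-iR$,
$$\|\scal{A/R}^{l+1}\varpi^{-1}T_j\scal{A/R}^{-l}\|+\|\scal{A/R}^lT\scal{A/R}^{-l}\|\leq C_l,\qquad l\geq0.$$
Since $T^p\varpi^{-N}=T^{p-N}(\varpi^{-1}T_1)\cdots(\varpi^{-1}T_N)$, this proves (\ref{transfer}).

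\medskip
{\it Step 3: positivity.} For $j=0$ and $v=u$, the derivative of (\ref{form}) at $t=0$ is $q_Y(u)$. Thus $(i[S,A]g,g)=2q_Y(u)$, where $u=Tg$. Note that $(H-1)u=Sg$. As $Y=X$ for $\rho\geq2$, (\ref{H2}) and (\ref{H3}) give
$$q_Y(u)\geq2\kappa\|\nabla u\|^2-CL^{-1}\|u\|\|\nabla u\|-C\|u\|_{[0,L]}^2,$$
with $C$ independent of $L\geq2$. Moreover $\big|\|\nabla u\|^2-\|u\|^2\big|\leq\|Sg\|\|u\|$. We choose $L$ large, and then $\gamma$ small in Proposition \ref{key}, to get $q_Y(u)\geq\kappa\|u\|^2-C\|Sg\|^2$. Since $g=2u+Sg$, we obtain (\ref{ME}). \fin

\subsection{Estimates for powers of the resolvent}

With $c$ as in (\ref{ME}), we let $\Pi_p=\un_{[p,p+1)}(4A/c)$ for $p\in\mathbb Z$.

\begin{prop}\label{abs}
For all $k\geq1$, $y\in\mathbb R\setminus\{0\}$ and $p,q\in\mathbb Z$,
$$\|\Pi_p(S-iy)^{-k}\Pi_q\|\leq C_k\scal{p-q}^{k-1}.$$
\end{prop}

\pf Taking adjoints, we may assume that $y>0$. Let $B=\sum p\,\Pi_p$. Since $\|A-cB/4\|\leq c/4$ and $\|S\|\leq1$, (\ref{ME}) gives
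\begin{equation}\label{ME2}
i[S,B]\geq2-CS^2.
\end{equation}
By (\ref{leib}) with $\lambda=cq/4$, we also have $\|\Pi_pS\Pi_q\|\leq C_l\scal{p-q}^{-l}$ for every $l$.

Fix $N>k+1$. Let $h\in(0,1]$, and let $\gamma\in\ell^2(\mathbb Z)$ be a positive sequence with
\begin{equation}\label{slow}
\gamma_p/\gamma_q\leq(1+h|p-q|)^N,\qquad p,q\in\mathbb Z.
\end{equation}
Set $\Gamma_p=\sum_{l\geq p}\gamma_l^2$. We identify $\gamma$ and $\Gamma$ with the bounded operators $\sum\gamma_p\Pi_p$ and $\sum\Gamma_p\Pi_p$. By (\ref{slow}),
$$\gamma_q-\gamma_p=O(h\scal{p-q}^N)\gamma_q,\qquad\Gamma_q-\Gamma_p=-(q-p)\gamma_p\gamma_q\big(1+O(h\scal{p-q}^{2N})\big).$$
Applying Schur's test to the blocks $\Pi_p\cdot\Pi_q$, we deduce that
\begin{equation}\label{comm}
[S,\gamma]=O(h)\gamma,\qquad i[S,\Gamma]=-\gamma\big(i[S,B]+O(h)\big)\gamma,
\end{equation}
where $O(h)$ denotes operators of norm at most $C_Nh$.

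Let $f=\Pi_qf$ and $u=(S-iy)^{-1}f$. Since $y>0$ and $\Gamma\geq0$,
$$-(i[S,\Gamma]u,u)=-2\im(f,\Gamma u)-2y(u,\Gamma u)\leq2\frac{\Gamma_q}{\gamma_q}\|f\|\|\gamma u\|.$$
We also have $\|S\gamma u\|\leq\|(S-iy)\gamma u\|\leq\gamma_q\|f\|+Ch\|\gamma u\|$. By (\ref{ME2}) and (\ref{comm}), it follows that
$$(2-Ch)\|\gamma u\|^2\leq C\gamma_q^2\|f\|^2+2\frac{\Gamma_q}{\gamma_q}\|f\|\|\gamma u\|.$$
We now fix $h$ small. As $\gamma_q^2\leq\Gamma_q$, we get $\|\Pi_p(S-iy)^{-1}\Pi_q\|\leq C\Gamma_q/(\gamma_p\gamma_q)$, with $C$ independent of $\gamma$.

If $p\leq q$, we choose $\gamma_l=(1+h|l-p|)^{-N}$. If $p>q$, we choose $\gamma_l=(1+h|l-p|)^{-N}+(1+h|l-q|)^{-N}$. Both sequences satisfy (\ref{slow}). They give the bounds $C\scal{p-q}^{1-N}$ and $C$ respectively. In all cases,
$$\|\Pi_p(S-iy)^{-1}\Pi_q\|\leq C(\un_{\mathbb N}*\beta)(p-q),\qquad\beta(l)=\scal l^{1-N},$$
where $\mathbb N=\{0,1,\dots\}$ and $*$ is the convolution on $\mathbb Z$. The blocks of $(S-iy)^{-k}$ are therefore bounded by $C^k(\un_{\mathbb N}^{*k}*\beta^{*k})(p-q)$. We conclude by using $\un_{\mathbb N}^{*k}(l)\lesssim\scal l^{k-1}$ and $\sum\scal l^{k-1}\beta(l)<\infty$. \fin

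\section{Proofs of Theorems \ref{block} and \ref{sharp}}\label{s4}

\subsection{Proof of Theorem \ref{block}}

We prove (\ref{blockH}). If $\re Z\leq0$, it follows from the spectral theorem. Otherwise, since $|Z|=1$ and $Z\neq1$, we have $(Z-1)/(Z+1)=iy$ with $y\in\mathbb R\setminus\{0\}$, and
$$(H-Z)^{-1}=\frac2{1+Z}\,T(S-iy)^{-1}.$$
By (\ref{alg}) with $m=k$, up to a uniformly bounded operator, $(H-Z)^{-k}$ is a finite linear combination with bounded coefficients of operators $T^j(S-iy)^{-k}T^k$, $j\geq k$.

Let $g$ be supported in $\{\rho\leq R\}$. For $j\geq k$ and $0\leq l\leq k-1$, the Cauchy--Schwarz inequality and (\ref{transfer}) with $N=k$ give
$$\sum_p\scal p^l\|\Pi_pT^jg\|\lesssim\Big(\sum_p\scal p^{2l}\scal{p/R}^{-2k}\Big)^{1/2}\|g\|\lesssim R^{l+1/2}\|g\|.$$
If $g'$ is supported in $\{\rho\leq R'\}$, Proposition \ref{abs} then yields
\begin{align*}
|((S-iy)^{-k}T^kg',T^jg)|&\lesssim\sum_{p,q}\big(\scal p^{k-1}+\scal q^{k-1}\big)\|\Pi_pT^jg\|\|\Pi_qT^kg'\|\\
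&\lesssim(R+R')^{k-1}(RR')^{1/2}\|g\|\|g'\|.
\end{align*}
This proves (\ref{blockH}). \fin

\subsection{Proof of Theorem \ref{sharp}}

\noindent{\bf Proof of item 1.} We use the notation of Section \ref{s2} with $\epsilon=1/R$, and set $W_i(t)=w_i(Rt)$. By Lemma \ref{geom}, the spectral measure of $H$ in the state $\phi_R$ has its first moment bounded below and its second moment bounded above. It therefore gives a mass $\gtrsim1$ to a fixed compact subset of $(0,\infty)$. Thus there is $\chi\in C_c^\infty(0,\infty)$, independent of $R$, such that $\psi=\chi(H)\phi_R$ satisfies $\|\psi\|\asymp1$.

Let $\psi_t=e^{-itH}\psi$. By nonstationary phase, the Fourier transform of $\lambda\mapsto\chi(\lambda^2)e^{-it\lambda^2}$ is $O(|s|^{-\infty})$ for $|s|\geq C\scal t$. By (\ref{speed}), $\|\un_{\rho>s}\psi_t\|=O(s^{-\infty})$ for $s\geq C'\scal t$. Since $w_i$ is nonincreasing and $w_i(2t)\gtrsim w_i(t)$, we obtain
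\begin{equation}\label{vel}
\|w_i^{-1}\psi_t\|\lesssim W_i(\scal t)^{-1}.
\end{equation}

Fix a Schwartz function $\vartheta\geq0$, positive on $[-1,1]$, whose Fourier transform is supported so close to $0$ that $I={\rm supp}\,\chi+{\rm supp}\,\hat\vartheta$ is a compact subset of $(0,\infty)$. For $L>1$, set
$$b_1(t)=t^{k-1}W_1(t)^2\un_{[1,L]}(t),\qquad b_2(t)=W_2(-t)^2\un_{[-L,-1]}(t),\qquad F_i(t)=(\vartheta*b_i)(t)\,\psi_t,$$
and $N_1=\|t^{k-1}W_1\|_{L^2(1,L)}$, $N_2=\|W_2\|_{L^2(1,L)}$. Convolution with $\vartheta$ is bounded on $L^2(W_i(\scal t)^{-2}dt)$, uniformly in $R$. So (\ref{vel}) gives $\|w_i^{-1}F_i\|_{L^2(\mathbb R\times\M)}\lesssim N_i$. For $y>0$, consider
$$J_y=\iint_{s<t}(t-s)^{k-1}e^{-y(t-s)}\big(e^{-i(t-s)H}F_2(s),F_1(t)\big)\,ds\,dt.$$
Since $e^{-i(t-s)H}\psi_s=\psi_t$, the integrand is nonnegative. Restricting both convolution variables to $[-\frac12,\frac12]$, we find
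$$\lim_{y\to0}J_y\gtrsim\int t^{k-1}b_1(t)\,dt\int b_2(s)\,ds=N_1^2N_2^2.$$
On the other hand, the functions $\tilde F_i(\lambda)=\int e^{it\lambda}F_i(t)dt$ are supported in $I$. By Plancherel's theorem,
$$J_y=\frac{(k-1)!}{2\pi}\Big|\int_I\big((H-\lambda-iy)^{-k}\tilde F_2(\lambda),\tilde F_1(\lambda)\big)d\lambda\Big|\lesssim N_1N_2\sup_{\lambda\in I}\|w_1(H-\lambda-iy)^{-k}w_2\|.$$
We compare the two bounds, let $L\to\infty$ and return to the original variables. \fin

\noindent{\bf Proof of item 2.} We have $\nabla^2(r^2)=2dr^2+2rff'h_0$ and $\dv X=1+(n-1)rf'/f$. If $\liminf rf'/f>0$, the ends are convex and Theorem \ref{block} applies.

For the converse, we adapt the classical wave packet argument (compare \cite{Doi}). Assume that the estimate holds for $k=1$ and that $\liminf rf'/f\leq0$. Since $f\to\infty$, there are $r_j\to\infty$ with $r_jf'(r_j)/f(r_j)\to0$. By Weyl's law, the Laplacian of $h_0$ has an eigenvalue in $[\lambda,2\lambda]$ for every large $\lambda$. We can thus choose eigenvalues $\sigma_j^2$ such that
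$$\epsilon_j:=\sigma_j/f(r_j)\to0,\qquad h_j:=(\epsilon_jr_j)^{-1}\to0.$$
We restrict $\epsilon_j^{-2}P$ to the corresponding angular mode, conjugate by $f^{(n-1)/2}$ and set $x=r/r_j\in(\frac12,2)$. Up to a potential $O(h_j^2)$, we get
$$P_j=-h_j^2\partial_x^2+V_j(x),\qquad V_j(x)=f(r_j)^2/f(r_jx)^2.$$
The $V_j$ are bounded in $C^\infty$, $V_j(1)=1$ and $V_j'(1)\to0$. The resolvent estimate with $R=R'=2r_j$ implies that, for large $j$,
\begin{equation}\label{nt}
\|v\|\leq Ch_j^{-1}\|(P_j-E)v\|,\qquad v\in C_c^\infty(\tfrac12,2),\quad|E-1|\leq\tfrac12.
\end{equation}

Fix $L\geq1$. By Gronwall's lemma, for large $j$, the trajectory of $\xi^2+V_j(x)$ issued from $(1,0)$ stays in $|x-1|\leq\frac14$ for $|t|\leq2L$. Let $v(t)$ be the normalized Gaussian wave packet along this trajectory \cite{CR}, cut off to $(\frac12,2)$. For $|t|\leq2L$, it satisfies in $L^2$
$$(ih_j\partial_t-P_j)v=O_L(h_j^{3/2}),\qquad(P_j-1)v=O_L(h_j^{1/2}).$$
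For $u=\zeta(t/L)v$, we get, with space-time norms,
$$\|(ih_j\partial_t-P_j)u\|\leq\big(Ch_j/L+O_L(h_j^{3/2})\big)\|u\|,\qquad\|(ih_j\partial_t-1)u\|\leq O_L(h_j^{1/2})\|u\|.$$
By the second bound, at least half of the $L^2$ mass of $\int e^{itE/h_j}u(t)dt$ lies in $|E-1|\leq\frac12$ for large $j$. Then (\ref{nt}), Plancherel's theorem and the first bound give $1\leq C/L+O_L(h_j^{1/2})$. This is false if we take $L$ and then $j$ large. \fin

\noindent{\bf Proof of item 3.} The metric is uniformly equivalent to the Euclidean one, so the Hardy inequality holds. On the spherical harmonics with eigenvalue $\sigma^2$, $P$ is conjugate near infinity to
$$P_\sigma=-\partial_r^2+\sigma^2f^{-2}+f^{-(n-1)/2}\big(f^{(n-1)/2}\big)''.$$
The derivative $f'=2+\sin(2\log r)+2\cos(2\log r)$ has simple zeros, so $f^{-2}$ has nondegenerate local minima. We fix a small interval around one of them and cut off the Dirichlet ground state of $P_\sigma$ on this interval. By the Agmon estimates \cite[Chapter 6]{DS}, this gives a function $v_\sigma\neq0$, compactly supported in the interval, and $E_\sigma>0$ such that $\|(P_\sigma-E_\sigma)v_\sigma\|\lesssim e^{-c\sigma}\|v_\sigma\|$ for large $\sigma$.

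Since $f(e^\pi r)=e^\pi f(r)$, dilating by $e^{j\pi}$ produces functions $u\neq0$ on $\mathbb R^n$ such that
$$\|r(P-e^{-2j\pi}E_\sigma)u\|\lesssim e^{-c\sigma}\|r^{-1}u\|,$$
uniformly in $j$. For each $\sigma$, the energy $e^{-2j\pi}E_\sigma$ tends to $0$ as $j\to\infty$. Letting $\sigma\to\infty$ contradicts (\ref{BR}). \fin

\end{document}
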